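\documentclass[a4paper,10pt,prl,onecolumn,aps]{revtex4}

\usepackage{amsmath,amssymb}
\begin{document}

\newcommand{\avk}{\langle k \rangle}
\newcommand{\fluck}{\langle k^2 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Velocity of epidemic outbreaks in scale-free networks
below the mean-field threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the growth time scale $\tau$ of
  susceptible-infected-susceptible outbreaks in uncorrelated networks
  with degree exponent $\gamma>3$, at small spreading rate $\lambda$.
  Without any closure approximation, we prove that
  $\ln\tau\simeq 2(\gamma-3)\ln^2(1/\lambda)/\ln\nu$, where $\nu$ is
  the branching ratio of the network. The outbreak velocity thus
  vanishes faster than any power of $\lambda$. More precisely, $\tau$
  follows a staircase of integer powers of $1/\lambda$, whose exponents
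  and prefactors we obtain explicitly. The pace is set by a relay
  between distant hubs above a sharply defined degree, and the same
  time scale governs the invasion of a large finite network from a
  single seed.
\end{abstract}

\maketitle

Degree heterogeneity controls both whether an infection can invade a
contact network and how much time the invasion takes~\cite{psv,review}.
The second question was addressed by Barth\'elemy, Barrat,
Pastor-Satorras and Vespignani~\cite{bbpv}. From degree-based rate
equations they obtained a growth time scale $\tau\sim\avk/\fluck$ for
the susceptible-infected (SI) model, and extended it to the models with
removal (SIR) and with reinfection (SIS). For SI and SIR dynamics, in
which a vertex is infected only once, the time evolution on random
networks has since been solved exactly~\cite{bhh,jlw}. The SIS model is
harder. For degree distributions $P(k)\sim k^{-\gamma}$ with
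$\gamma>3$, the rate equations predict decay at small spreading rate
$\lambda$, whereas Chatterjee and Durrett proved that the infection
persists for every $\lambda>0$~\cite{cd}. The reason is that hubs stay
active long enough to infect each other over large
distances~\cite{cd,bcp,ms,cps}. Mountford, Valesin and Yao identified
the relevant degrees, of order $\lambda^{-2}\ln^2(1/\lambda)$, and
showed that the endemic prevalence is of order
$\lambda^{2\gamma-3}/\ln^{2\gamma-4}(1/\lambda)$~\cite{mvy}. Less is
known about the dynamics. The invasion time of random regular graphs is
logarithmic in their size~\cite{ls}, and Huang proved that supercritical
outbreaks on Galton--Watson trees grow exponentially, by comparison with
a branching process~\cite{huang}. The constructions of
Refs.~\cite{cd,mvy} limit how slow the passage from hub to hub can be,
but they do not determine the growth rate. To our knowledge, the time
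scale that replaces the formula of Ref.~\cite{bbpv} in this regime has
not been found.

In this paper we obtain this time scale through matching upper and lower
bounds for the stochastic process. We show that, as $\lambda\to0$,
$\tau$ satisfies an explicit renewal equation that involves only the
degree distribution. Its solution diverges as $\exp[c\ln^2(1/\lambda)]$
to leading order, with an explicit constant $c$, so that the velocity has
an essential singularity although the prevalence vanishes as a power. The
equation is accurate enough to resolve a sequence of steps in $\tau$, and
to give $\tau$ itself up to a factor $1+o(1)$ within each step. We state
these results first. We then prove that outbreaks are at least this fast,
that they are no faster, and that both bounds carry over to finite
networks.

We consider the SIS model in continuous time: infected vertices recover
at rate $1$ and transmit along each edge at rate $\lambda$. The network
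is the configuration model. Its $N$ vertices receive independent degrees
$k\geq1$ with law $P(k)$, and the half-edges are paired uniformly at
random (one is left over if their number is odd). We assume that
\begin{equation}
  \sum_{k>x}P(k)\simeq A x^{1-\gamma},\quad \gamma>3,
  \qquad\quad \nu\equiv\frac{\fluck}{\avk}-1>1,
  \label{hyp}
\end{equation}
where $A>0$ and $\simeq$ means that the ratio tends to one. The second
condition is the one for a giant component. A neighbor has degree $k$
with probability $q(k)=kP(k)/\avk$, and we shall need the tails
\begin{equation}
  Q(x)=\sum_{k>x}q(k)\simeq\frac{(\gamma-1)A}{(\gamma-2)\avk}\,x^{2-\gamma},
  \qquad
  \epsilon(x)=\sum_{k>x}(k-1)q(k)\simeq
  \frac{(\gamma-1)A}{(\gamma-3)\avk}\,x^{3-\gamma}.
  \label{tails}
\end{equation}

The usual mean-field descriptions give opposite answers here. The
linearized degree-based equations yield $1/\tau=\lambda\fluck/\avk-1$, up
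to the choice of closure, which is negative for small
$\lambda$~\cite{bbpv,review}. The quenched version replaces $\fluck/\avk$
by the largest eigenvalue of the adjacency matrix, which diverges with
$N$~\cite{qmf}, and therefore yields $\tau\to0$.

To define $\tau$ exactly, let each vertex be initially infected with
probability $i_0$, independently, and let $i(t)$ be the mean prevalence
in the limit $N\to\infty$. Around a random vertex the network converges
to a Galton--Watson tree, whose root has degree law $P$ and whose other
vertices have degree law $q$. Let $I(t)$ be the number of infected
vertices in this tree when only the root is infected at $t=0$. Since
$\nu<\infty$, finitely many vertices are reached in a finite time, and
the self-duality of the SIS model~\cite{liggett} gives
\begin{equation}
  i(t)=\E\left[1-(1-i_0)^{I(t)}\right].
  \label{dual}
\end{equation}
To first order in $i_0$, which is the regime considered in
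Ref.~\cite{bbpv}, this is $i_0\,\E I(t)$. We accordingly let $1/\tau$ be
the upper or the lower limit of $t^{-1}\ln\E I(t)$ as $t\to\infty$. All
our statements hold for both choices.

The result is expressed in terms of
\begin{equation}
  L=\ln\frac1\lambda,\qquad c=\frac{2(\gamma-3)}{\ln\nu},\qquad
  k_*=\frac{cL^2}{\lambda^2},\qquad
  F(r)=\epsilon(k_*)\sum_{a\geq1}\nu^{a-1}\frac{\lambda^a}{\lambda^a+r}.
  \label{F}
\end{equation}
Heuristically, a vertex of degree above $k_*$ has on average
$\epsilon(k_*)\nu^{a-1}$ such vertices at distance $a$ and infects each
at rate $\lambda^a$, so that $F(r)=1$ is the Euler--Lotka equation of the
hub population. For $\lambda\nu<1$, $F$ decreases continuously from
$\infty$ to $0$. Fix $0<\delta<1/2$ and define $r_-<r_+$ by
$F(r_-)=1+\delta$ and $F(r_+)=1-\delta$. We shall prove the following.
\emph{Under the assumptions~(\ref{hyp}), for every sufficiently small
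$\lambda$ there are constants $p,C>0$, depending on $\lambda$, $\delta$
and $P$, such that for all $t\geq0$ and all $i_0$}
\begin{equation}
  p\,\min\{1,\,i_0e^{r_-t}\}\;\leq\; i(t)\;\leq\; C\,i_0\,e^{r_+t}.
  \label{main}
\end{equation}
\emph{Moreover, let a network of size $N$ start from a single random
seed, and let $t_N$ be the first time at which the mean prevalence
reaches a fixed level in $(0,p]$. Then}
\begin{equation}
  \frac1{r_+}\leq\liminf_{N\to\infty}\frac{t_N}{\ln N}
  \leq\limsup_{N\to\infty}\frac{t_N}{\ln N}\leq\frac1{r_-}.
  \label{mainN}
\end{equation}

Equation~(\ref{main}) gives $r_-\leq1/\tau\leq r_+$. Since $\delta$ is
arbitrary,
\begin{equation}
  F(1/\tau)\longrightarrow1\qquad\text{as }\lambda\to0.
  \label{lotka}
\end{equation}
To solve this relation, note that the sum in $F(\lambda^x)$ is dominated
by the terms with $a$ close to $x$. Hence $F(\lambda^x)$ lies between two
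constant multiples of $\epsilon(k_*)\nu^x$ for $x\geq1$. Each of $r_-$,
$r_+$ and $1/\tau$ is therefore of the form $\lambda^x$ with
\begin{equation}
  x=\log_\nu\frac1{\epsilon(k_*)}+O(1)=c\,(L+\ln L)+O(1),
  \label{x}
\end{equation}
and we obtain
\begin{equation}
  \ln\tau=\frac{2(\gamma-3)}{\ln\nu}\,\ln\frac1\lambda
  \left[\ln\frac1\lambda+\ln\ln\frac1\lambda+O(1)\right].
  \label{lntau}
\end{equation}
The bounded term can be resolved as well. Let $d$ be the integer for
which $R=\epsilon(k_*)\nu^d/(\nu-1)$ belongs to $(1,\nu]$. Uniformly for
$\rho$ in compact subsets of $(0,\infty)$, the terms $a<d$ of
$F(\rho\lambda^d)$ add up to $R/\nu+o(1)$, the term $a=d$ equals
$R(\nu-1)/[\nu(1+\rho)]$, and the others add up to $o(1)$.
Equation~(\ref{lotka}) then yields
\begin{equation}
  \tau\simeq\frac{\nu-R}{\nu\,(R-1)}\;\lambda^{-d}
  \label{stairs}
\end{equation}
whenever $\lambda\to0$ with $R$ bounded away from $1$ and $\nu$. As
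$\lambda$ decreases, $R$ runs from $\nu$ down to $1$, then $d$ increases
by one and the pattern repeats. Equations~(\ref{lotka})
and~(\ref{lntau}) also hold at the edges of these steps.

The proofs use the graphical representation~\cite{liggett}. Recovery
marks fall on each vertex at rate $1$, and arrows on each directed edge
at rate $\lambda$. The infection travels along paths that move forward in
time, follow arrows and avoid marks. Discarding arrows or vertices can
only reduce the infected set. Throughout, $0<\theta<1/2$ is a constant so
small that
\begin{equation}
  (1+\theta)^{3-\gamma}(1+\delta)>1>(1-\theta)^{3-\gamma}(1-\delta).
  \label{theta}
\end{equation}
Unless stated otherwise, $o(\cdot)$ and $O(\cdot)$ refer to $\lambda\to0$
at fixed $P$, $\delta$ and $\theta$.

We begin with the lower bound in Eq.~(\ref{main}), setting $r=r_-$. The
first step is to show that a hub slightly above $k_*$ is infected nearly
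all the time during a period of order $1/r$. Consider a star with
$h=\lfloor(1+\theta/2)k_*\rfloor$ leaves and only its center initially
infected. Let $t=y/r$ with $y>0$ fixed, so that $t=e^{(c+o(1))L^2}$ by
Eq.~(\ref{x}). We use an exponential test function, as in
Refs.~\cite{pemantle,hd}; the sharp exponent $\lambda^2h$ of the lifetime
of a star is due to Huang and Durrett~\cite{hd}. Put
$\beta=\lambda(1-2/L)$. When $n$ leaves are infected, let
$V=(1+\beta)^{-n}$ if the center is infected and $V=L(1+\beta)^{-n}$ if
it is healthy. The generator ${\cal L}$ of the process gives
\begin{equation}
  (1+\beta)^{n}{\cal L}V=
  \begin{cases}
    -\lambda n, & \text{center healthy},\\
    L-1+\beta n-\lambda\beta(h-n)/(1+\beta), & \text{center infected}.
  \end{cases}
\end{equation}
For $n\leq J=(1+\theta/4)\lambda k_*$ the second line is at most
$L-[\theta/4-o(1)]cL^2\leq-1$, and for all $n$ it is at most
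$\lambda^{-2}$. Thus in every state
\begin{equation}
  {\cal L}V\leq\lambda^{-2}(1+\beta)^{-J}=e^{-(1+\theta/4+o(1))cL^2}=o(1/t).
\end{equation}
In the non-extinct states with $n\leq L/\lambda$ we have the stronger
bound ${\cal L}V\leq-\lambda e^{-L}=-\lambda^2$. If $t_{\rm low}$ is the
time spent in those states up to $t$, Dynkin's formula gives
$\E V(t)+\lambda^2\E t_{\rm low}\leq2$. Since $V=L$ at extinction, the
star is extinct at time $t$ with probability at most $2/L$. Finally, when
$n>L/\lambda$ a healthy center is reinfected at rate larger than $L$.
Reinfections cannot outnumber recoveries, whose mean number is at most
$t$, so the mean time spent in such states is at most $t/L$. Altogether,
the time $Y$ for which the center is infected during $[0,t]$ satisfies
\begin{equation}
  \E(t-Y)\leq 3t/L+2\lambda^{-2}=o(t).
  \label{star}
\end{equation}

Now attach to the center a path of length $a=O(L)$, otherwise disjoint
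from the star, and let $T_a$ be the time at which its far end is first
infected. Condition on the evolution of the isolated star and divide
$[0,t]$ into windows of length $L^3$. In each window, omitting its last
$L^2$ time units, look for the first arrow sent into the path while the
center is infected. If the available infected time is $s$, there is such
an arrow with probability at least $(1-\lambda L^3)\lambda s$. Each of
the $a-1$ intermediate vertices then passes the infection forward before
its next recovery mark with probability $\lambda/(1+\lambda)$. Given that
they all do so, the mean duration is less than $a$, and it exceeds $L^2$
with probability $O(1/L)$. The windows are conditionally independent, so
$T_a>t$ has conditional probability at most
$\exp\{-[1-o(1)]\lambda^a(Y-t/L-L^3)\}$. By Eq.~(\ref{star}),
$\Prob(T_a>y/r)\leq e^{-\lambda^ay/r}+o(1)$. Integrating against
$e^{-y}dy$ we find, uniformly in $a=O(L)$,
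\begin{equation}
  \E e^{-rT_a}\geq\frac{\lambda^a}{\lambda^a+r}-o(1).
  \label{push}
\end{equation}

These transmissions can be assembled into a branching process, in the
spirit of Refs.~\cite{mvy,huang}. Write $r=\lambda^x$ and call a vertex
of the tree a hub if its degree exceeds $k_+=(1+\theta)k_*$. At each hub
we reserve one edge to a child, to be used only in the proof of
Eq.~(\ref{mainN}). Ignoring reserved edges, the offspring of a hub $u$
are the hubs that descend from it at distance $a\leq\lceil x\rceil$ with
no hub in between. The cell of $u$ consists of $u$ and the other vertices
of degree at most $k_+$ that descend from it in the same way. When $u$ is
born we run the epidemic from $u$ inside its cell, and an offspring is
born when this restricted epidemic first transmits to it. The cells are
disjoint, so the hubs reproduce independently and with the same law. They
form a Crump--Mode--Jagers process contained in the true outbreak.

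The mean number of offspring at distance $a$ is
\begin{equation}
  \frac{\epsilon(k_+)-Q(k_+)}{Q(k_+)}\,[\nu-\epsilon(k_+)]^{a-1}\,Q(k_+)
  \simeq(1+\theta)^{3-\gamma}\epsilon(k_*)\nu^{a-1}.
\end{equation}
Given the degree of $u$ and the path to one offspring, the remaining
children of $u$ are hubs independently with probability $Q(k_+)=o(1)$.
With probability $1-o(1)$ the cell therefore contains $h$ leaves for the
star, and Eq.~(\ref{push}) applies. The mean total number of offspring is
$O(1)$ by Eq.~(\ref{x}), and the terms $a>\lceil x\rceil$ contribute
$O(\lambda)$ to $F(r)$. Hence the ages $T_v$ at which $u$ gives birth
satisfy
\begin{equation}
  \E\sum_ve^{-rT_v}\geq(1+\theta)^{3-\gamma}F(r_-)-o(1)>1.
\end{equation}
The left side remains above $1$ if we retain only a large but bounded
number of first-born offspring. The resulting process has a Malthusian
parameter $\alpha>r_-$, defined by $\E\sum_ve^{-\alpha T_v}=1$.

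We now use Nerman's theorem~\cite{nerman} in the following form. Suppose
that the number of offspring is bounded, the birth ages have a continuous
law, and $\alpha>0$. Then the mean number of births up to time $t$ is
$O(e^{\alpha t})$ as $t\to\infty$. Moreover, if individuals are counted
during a positive random lifetime, $e^{-\alpha t}$ times their number
converges almost surely, and the limit is positive with positive
probability. We take as lifetime of a hub the time until its first
recovery mark, during which it is certainly infected. The root infects a
neighboring hub within unit time with positive probability. Hence there
is a $t_0$ such that, with positive probability, $I(t)\geq e^{r_-t}$ for
all $t\geq t_0$ and $I(t)\geq1$ for all $t$. Since
$1-(1-i_0)^I\geq\frac12\min\{1,i_0I\}$, Eq.~(\ref{dual}) gives the lower
bound in Eq.~(\ref{main}).

The upper bound must exclude every faster route, including those through
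vertices that are too small to be hubs but still hold the infection for a
long time. We prepare it with three estimates on finite trees. Let
$|u-v|$ denote the graph distance, and put
\begin{equation}
  K=(\lambda L)^{-2},\qquad \sigma=\lambda(1+2/L^2),
\end{equation}
so that $\lambda(\sigma^{-1}+K\sigma)\leq1$ for small $\lambda$.

The first estimate is a path count of the kind used in
Refs.~\cite{mvy,hd}. Fix a walk of $n$ steps. Each arrow of an infection
path following this walk contributes a factor $\lambda$, and each waiting
time a factor $\int_0^\infty e^{-s}ds=1$. This is so even if vertices are
repeated, because the waiting intervals are disjoint. Paths that follow
the walk from a permanently infected vertex thus arrive at mean rate at
most $\lambda^n$, and the mean number of those issued from one space-time
point is $\lambda^n$. For $u\neq v$ we have
\begin{equation}
  \sum_{\text{walks }u\to v}\lambda^{\text{length}}\leq\sigma^{|u-v|},
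  \label{walks}
\end{equation}
where the intermediate vertices must differ from $v$ and have degree at
most $K$. Indeed, $g(u)=\sigma^{|u-v|}$ obeys
$\lambda\sum_{w\sim u}g(w)\leq g(u)$ at each such vertex, and
Eq.~(\ref{walks}) follows by induction on the maximal length. If $u$
itself has degree above $K$, it cannot be revisited, so the first step
goes towards $v$ and the bound still holds.

The second estimate concerns a finite tree in which a vertex $z$ has
degree at most $k$ and all others have degree at most $K$. Start the
epidemic from $z$, and let $B<\infty$ be the mean total time for which
$z$ is infected. We claim that
\begin{equation}
  B\leq\exp\frac{k\sigma^2}{(1-\sigma)(1-K\sigma^2)}=e^{(1+o(1))\lambda^2k}.
  \label{life}
\end{equation}
A bound with this exponent was proved in Ref.~\cite{hd} for trees of
fixed depth; we need it at any depth. Let $W(t)$ be the sum of
$\sigma^{|v-z|}$ over the infected vertices $v\neq z$. Cutting infection
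paths at their last departure from $z$, and applying Eq.~(\ref{walks}) to
the reversed walks, we see that $v$ is infected for a mean total time at
most $B\sigma^{|v-z|}$. Therefore
$\E\int W dt\leq Bk\sigma^2/(1-K\sigma^2)$. Also by Eq.~(\ref{walks}), an
infected vertex $v$ starts a path to $z$ with probability at most
$\sigma^{|v-z|}$. By the Harris inequality~\cite{lp}, events that express
the absence of infection paths are positively correlated. A recovery of
$z$ at time $t$ is therefore final with probability at least
$\prod_v(1-\sigma^{|v-z|})\geq e^{-W(t)/(1-\sigma)}$, the product running
over infected $v\neq z$. Only one recovery is final, so Jensen's
inequality gives
\begin{equation}
  1\geq\E\int_0^\infty{\bf 1}\{z\text{ infected at }t\}\,e^{-W(t)/(1-\sigma)}dt
  \geq B\exp\left[-\frac{\E\int W dt}{(1-\sigma)B}\right],
\end{equation}
which proves Eq.~(\ref{life}).

The third estimate bounds a crossing time. Take a finite tree with a set
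of permanently infected sources $s$ and a target $v$. Suppose that all
other vertices are initially healthy and have degree at most $K$, except
possibly for one vertex $z$. Then the time $T$ at which $v$ is first
infected satisfies
\begin{equation}
  \E e^{-rT}\leq\frac f{f+r},\qquad
  f=\sum_s\sigma^{|s-v|}+B\,\sigma^{|z-v|}\sum_s\sigma^{|s-z|}.
  \label{cross}
\end{equation}
Here $B$ refers to the tree with the sources and the target removed, and
the second term is absent if there is no $z$. To see this, consider paths
from a source to $v$ that visit neither a source nor $v$ in between.
Those avoiding $z$ arrive at a mean rate bounded by the first term of
$f$. Cut the others at their first arrival at $z$ and their last
departure from $z$. The first cut shows that $z$ is connected to a source
at any given time with probability at most $B\sum_s\sigma^{|s-z|}$, and
the last piece contributes a rate at most $\sigma^{|z-v|}$. An arrival in
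a time interval of length $t/n$ thus has probability at most $ft/n$. The
Harris inequality gives $\Prob(T>t)\geq(1-ft/n)^n\to e^{-ft}$, and
Eq.~(\ref{cross}) follows.

We now return to the infinite tree and set $r=r_+$. Let $H_v$ be the
first infection time of $v$. Our aim is to show that
$\E\sum_ve^{-rH_v}$ is finite. The time $H_v$ does not depend on the
degree or the descendants of $v$. By the standard size-biasing of the
path to $v$~\cite{lpp},
\begin{equation}
  \E\sum_ve^{-rH_v}=1+\avk\sum_{n\geq1}\nu^{n-1}\,\E e^{-rH_{v_n}}.
  \label{spine}
\end{equation}
On the right, $v_0,v_1,\dots$ is an infinite path starting at the root.
For $n\geq1$ the degree $k_n$ of $v_n$ has law $(k-1)q(k)/\nu$, and $v_n$
carries a side tree made of $k_n-2$ ordinary Galton--Watson branches. We
refer to $v_n$ with its side tree as site $n$, and measure depths in the
side tree from $v_n$. The sites $n\geq1$ are independent and identically
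distributed.

The natural length along this path is $\Delta=cL$, for which
$\nu^{-\Delta}=\lambda^{2(\gamma-3)}$ and $r=\lambda^{\Delta+o(L)}$. To
leading order it is the distance between hubs computed in
Ref.~\cite{cps}. Put $\omega=\min\{1,1/(\gamma-3)\}$,
$\eta=\min\{\theta,\omega\}/5$, $\Lambda=\exp(L^{3/2})$ and
\begin{equation}
  D=\lceil(1+\eta)\Delta\rceil,\qquad
  D_1=\lceil(1-2\eta)\Delta\rceil,\qquad
  D_2=\lceil(1-\theta+3\eta)\Delta\rceil.
\end{equation}
Call site $n$ \emph{heavy} if $k_n>(1-\theta)k_*$ or if its side tree has
more than $\Lambda$ vertices within depth $D$. Otherwise call it
\emph{medium} if $k_n>K$ and \emph{light} if $k_n\leq K$. The
\emph{sources} of site $n$ are the first vertices, on each descending
path of its side tree, that have degree above $K$ or depth $D$, with
$v_n$ itself excluded. Let $j_n$ be their smallest depth, with $j_n=D$ if
there are none. A site that is not heavy has at most $\Lambda$ sources.

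We write $X\lesssim X'$ for $X\leq e^{o(L)}X'$. When $k_n\leq k_*$, the
mean size of the side tree down to depth $D$ is $e^{O(L)}$, so it exceeds
$\Lambda$ with a probability smaller than any power of $\lambda$. The
mean number of its vertices at depth $j$ with degree above $K$ is
$(k_n-2)\nu^{j-1}Q(K)$. Using Eq.~(\ref{tails}), which gives
$\E[k_n;k_n\leq K]\lesssim K^{\max\{4-\gamma,0\}}$ and
$k_*Q(K)\lesssim\nu^{-\Delta}$, we obtain for $j<D$
\begin{align}
  &\Prob(\text{heavy})\simeq(1-\theta)^{3-\gamma}\epsilon(k_*)/\nu,
  &&\Prob(\text{not light})\lesssim\nu^{-\Delta},\nonumber\\
  &p_j\equiv\Prob(\text{light},\,j_n=j)\lesssim\nu^{j-(1+\omega)\Delta},
  &&\Prob(\text{medium},\,j_n=j)\lesssim\nu^{j-2\Delta}.
  \label{probs}
\end{align}

We shall inspect the sites in \emph{runs}. A run of range $b\geq1$
started at $0$ examines the sites $1,2,\dots$ and stops at the first $n$
that is either not light or \emph{remote}. Remote means that $n\geq b$
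and $j_m+n-m\geq D$ for all $0<m<n$, so that every source met on the way
is at distance at least $D$ from $v_n$. Runs started elsewhere are
defined by translation. Let $u_n$ be the probability that the run reaches
site $n$, an event determined by the earlier sites. If it reaches $n>b$,
then $n-1$ was not remote, so it reached a light site $m<n$ with
$j_m\leq D-(n-m)$. Thus
\begin{equation}
  \nu^nu_n\leq\sum_{0<m<n}\nu^mu_m\;\nu^{n-m}\sum_{j\leq D-(n-m)}p_j,
  \qquad n>b.
\end{equation}
By Eq.~(\ref{probs}), the kernel of this inequality has total mass
$\zeta=\sum_{a\geq1}\nu^a\sum_{j\leq D-a}p_j\lesssim\nu^{(\eta-\omega)\Delta}$,
which tends to zero. Summing over $n$ up to a finite bound, and then
removing the bound, we get
\begin{equation}
  \sum_{n\geq1}\nu^nu_n=O(\nu^b),\qquad
  \sum_{n>b}\nu^nu_n\lesssim\nu^{b+(\eta-\omega)\Delta}.
  \label{run}
\end{equation}

Runs are used to cut the path into \emph{blocks}. Start a run of range
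$D$ at $0$ and let $z$ be the site at which it stops. Call the run
\emph{clean} if $j_m=D$ for all $0<m<z$, which forces $z\leq D$. The
block ends at $z$, unless the run is clean, $z$ is medium, and
$\min\{z,j_z\}\geq D_1$. In that case we start a second run, of range
$D_2$, at $z$. We interrupt it if it reaches a light site $n$ with
$j_n+n-z<D_1$, and the block ends where this second run stops. The block
length $\ell$ is a stopping time for the sequence of sites, so repeating
the construction yields independent, identically distributed blocks.

To cross a block, the infection must travel to its last vertex from its
initial vertex or from a source of an interior site. It can do so only
after the initial vertex has been infected. From that moment on, declare
all these vertices permanently infected, which can only shorten the
crossing. They enclose a finite tree to which Eq.~(\ref{cross}) applies,
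with the medium vertex of a two-run block as the exceptional vertex. Let
$\phi=f/(f+r)$ be the resulting bound. Given the tree, the strong Markov
property bounds $\E e^{-rH_{v_n}}$ by the product of the factors $\phi$
of the blocks that end at or before $n$. Consequently
\begin{equation}
  \sum_{n\geq0}\nu^n\,\E e^{-rH_{v_n}}\leq
  \frac{\E\nu^\ell}{\nu-1}\sum_{m\geq0}Z^m,
  \qquad Z=\E\left[\nu^\ell\phi\right].
  \label{renewal}
\end{equation}
Equation~(\ref{run}) gives $\E\nu^\ell=e^{O(L)}$. In particular, call a
block \emph{slow} if $f\leq\lambda^{(1+\eta/2)\Delta}$. Such a block has
$\phi\leq f/r\leq e^{-(\eta c/2-o(1))L^2}$, so slow blocks contribute
$o(1)$ to $Z$. It remains to prove that $Z<1$, which we do by going
through the five possible outcomes of the first run.

(i) Site $z$ is light, hence remote. The sources of a site $m<z$ are at
distance at least $\max\{D,z-m\}$ from $v_z$, and $v_0$ is at distance at
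least $D$. Thus $f=O(D\Lambda\sigma^D)=\lambda^{(1+\eta)\Delta+o(L)}$ and
the block is slow.

(ii) Site $z$ is not light and the run is not clean. Either $z>D$, or one
of the first $D$ sites is light with $j_m<D$. The latter event has
probability at most $D\sum_{j<D}p_j\lesssim\nu^{(\eta-\omega)\Delta}$.
Each site is independent of the earlier ones, so Eqs.~(\ref{probs})
and~(\ref{run}), with $\phi\leq1$, give a contribution
$\lesssim\nu^{D+(\eta-\omega)\Delta}\nu^{-\Delta}
\lesssim\nu^{(2\eta-\omega)\Delta}$, which is $o(1)$.

(iii) The run is clean and $z$ is heavy. Now
$f\leq\sigma^z+D\Lambda\sigma^D$. The second term is negligible as in
(i), because $f/(f+r)$ is subadditive in $f$. Since
$\sigma^z\simeq\lambda^z$ uniformly for $z\leq D$, the contribution is at
most
\begin{equation}
  [1+o(1)]\,\Prob(\text{heavy})\sum_{z\leq D}
  \frac{\nu^z\lambda^z}{\lambda^z+r}+o(1)
  \leq(1-\theta)^{3-\gamma}F(r_+)+o(1).
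\end{equation}

(iv) The run is clean, $z$ is medium, and $z<D_1$ or $j_z<D_1$. By
Eq.~(\ref{probs}) the contribution is
$\lesssim\nu^{D_1-\Delta}+\nu^{D+D_1-2\Delta}\lesssim\nu^{-\eta\Delta}$,
which is $o(1)$.

(v) A second run takes place. The expectation of $\nu^z$ restricted to
this event is $\lesssim\nu^{D-\Delta}\lesssim\nu^{\eta\Delta}$. Second
runs that stop at a site that is not light contribute
$\lesssim\nu^{\eta\Delta+D_2-\Delta}\lesssim\nu^{(4\eta-\theta)\Delta}$.
Interrupted runs contribute
$\lesssim\nu^{\eta\Delta}\sum_{a+j<D_1}\nu^ap_j
\lesssim\nu^{-(\eta+\omega)\Delta}$. Both are $o(1)$. In the remaining
case the second run stops at a remote site without interruption. All
sources, including $v_0$, are then at distance at least $D_1$ from $v_z$.
Since $\ell-z\geq D_2$ and $D_1+D_2\geq D$, they are also at distance at
least $D$ from $v_\ell$. Equation~(\ref{life}) with $k=(1-\theta)k_*$
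gives $B\leq\lambda^{-(1-\theta)\Delta+o(L)}$. Summing over sources as in
(i), we find
\begin{equation}
  f=O(D\Lambda)\left(\sigma^D+B\,\sigma^{D_1+D_2}\right)
  \leq\lambda^{(1+\eta)\Delta+o(L)},
\end{equation}
and the block is slow.

Only (iii) survives in the limit, and
$Z\leq(1-\theta)^{3-\gamma}(1-\delta)+o(1)<1$ by Eq.~(\ref{theta}). The
sum in Eq.~(\ref{spine}) is therefore finite. Let $M(t)\geq I(t)$ be the
total degree of all vertices infected up to time $t$. The degree of $v$
is independent of $H_v$ and has mean at most $\nu+1$, so
\begin{equation}
  \E M(t)\leq(\nu+1)\,e^{r_+t}\,\E\sum_ve^{-r_+H_v}=Ce^{r_+t}.
  \label{M}
\end{equation}
As $i(t)\leq i_0\E I(t)$, this completes the proof of Eq.~(\ref{main}).

The passage to finite networks rests on a birthday-type comparison, as in
Refs.~\cite{bhh,ls}. Here $\lambda$ is fixed and $N\to\infty$. Starting
from two independent random vertices, explore the network by revealing,
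one at a time, the vertex at the end of a chosen half-edge and its
degree. Consider an outcome of the same exploration on two independent
trees, with $n$ vertices of total degree $M\leq N/2$. Let $S$ be the
number of half-edges of the network. In the network the vertices can be
given distinct labels in $N!/(N-n)!$ ways, and a half-edge joins a
prescribed new vertex of degree $k$ with probability at least $k/S$.
Given the $n$ degrees, $\E S\leq N\avk+M$. By Jensen's inequality, the
probability of obtaining that outcome with all vertices distinct obeys
\begin{equation}
  \frac{\Prob_{\rm network}}{\Prob_{\rm trees}}\geq
  \frac{N!}{(N-n)!\,N^n}\left(1+\frac M{N\avk}\right)^{-(n-2)}
  \geq e^{-2M^2/N}.
  \label{birthday}
\end{equation}

The mean prevalence at time $t$ is the probability that a random vertex
$v$ is infected from a random seed $u$. This requires the epidemic run
forward from $u$ for a time $t/2$ to meet the dual epidemic run backward
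from $v$ for a time $t/2$. Explore both, revealing a vertex when it is
first reached. If $t\leq b\ln N$ with $b<1/r_+$, Eq.~(\ref{M}) shows that
on the trees the total degree is $o(\sqrt N)$ with probability tending to
one. By Eq.~(\ref{birthday}) the two explorations in the network are then
disjoint with probability tending to one, uniformly in such $t$. This
proves the first inequality in Eq.~(\ref{mainN}).

For the last inequality, explore instead the two branching processes of
hubs, forward from $u$ and backward from $v$, up to time
$s=\ln N/(2\alpha)$. The total degree revealed by examining one cell has
finite mean. By Nerman's theorem and Markov's inequality there are
constants $c_1,c_2>0$ such that, with probability bounded away from zero,
each process has at least $c_1\sqrt N$ infected hubs at time $s$ and has
revealed a total degree at most $c_2\sqrt N$. By Eq.~(\ref{birthday}) the
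same holds in the network, with disjoint explorations. Conditioning on
such an outcome weights the law of $S$ by a nonincreasing function, so
$S\leq3N\avk$ with conditional probability at least $1/2$ for large $N$.
Now pair the reserved half-edges of the infected forward hubs in turn.
Until one of them meets a reserved half-edge of an infected backward hub,
each pairing succeeds with probability at least $c_1\sqrt N/S$, and at
least $c_1\sqrt N/2$ pairings are available. A connecting edge thus
exists with probability at least $1-e^{-c_1^2/(6\avk)}$. The infection
crosses it in unit time, with no recovery at either end, with probability
$e^{-2}(1-e^{-\lambda})$. The mean prevalence at time
$2s+1=\alpha^{-1}\ln N+1$ is therefore bounded away from zero. Since
$\alpha>r_-$, Eq.~(\ref{mainN}) follows, after decreasing $p$ if
necessary.

The derivation also identifies the degree classes that set the velocity.
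Every vertex with $k\gg\lambda^{-2}$ holds the infection for a long time,
and most such vertices lie below $k_*$. Yet the classes below
$(1-\theta)k_*$ make a vanishing contribution to $Z$, while relays above
$(1+\theta)k_*$ suffice to attain the rate $r_-$. The cutoff $k_*$ is
thus sharp, including its constant. The integer $d$ in
Eq.~(\ref{stairs}) is the smallest distance within which a hub finds on
average more than one new hub. Shorter transmissions are instantaneous on
the scale $\tau$ but too few to sustain growth, and the outbreak has to
wait for those of length $d$.

In summary, the hubs that remove the SIS threshold for $\gamma>3$ sustain
outbreaks that are slower than any power of the spreading rate. This
contrasts with the case $2<\gamma\leq3$, where $\nu=\infty$ makes
$\E I(t)$ infinite at every $t>0$, in agreement with the instantaneous
rise found in Ref.~\cite{bbpv}. The dependence on $\nu$ has a consequence
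for containment. Random immunization of a fraction $g$ of the vertices
preserves $\gamma$ and replaces $\nu$ by $(1-g)\nu$. As long as
$(1-g)\nu>1$ it restores no threshold, but by Eq.~(\ref{lntau}) it raises
$\tau$ to the power $\ln\nu/\ln[(1-g)\nu]+o(1)$. Our results are
asymptotic, with $N\to\infty$ taken before $\lambda\to0$, and the regime
of distant hubs is expected to require very large networks~\cite{cps}.
The crossover to moderate sizes and spreading rates remains open.

\end{document}
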